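\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Polynomial-Time Power-Sum Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bafna, Hsieh, Kothari and Xu showed how to recover degree-$K$ polynomials $A_1,\dots,A_m$ in $n$ variables from $\sum_t A_t^d$ in polynomial time. Their algorithm handles smoothed components, and it tolerates inverse polynomial noise when the components are random. We give a short proof of both results, for all $K\ge2$ and all $d$ divisible by $3$ at once. It also allows more components: for quadratics, $\widetilde O(n^{d/3})$ for every such $d$, where the earlier bound was $\widetilde O(n^{2d/9})$ for $d\ge9$.

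The analysis needs only two singular value bounds. The first is a leave-one-out estimate. The second says that approximate syzygies among powers of random forms are close to trivial ones, and it follows from a classical product formula and the matrix Rosenthal inequality. We use no graph matrices, pseudorandom restrictions or semidefinite programs.
\end{abstract}

\section{Introduction}

In the power-sum decomposition problem we are given the coefficients of $P=\sum_{t\le m}A_t^d$, where the $A_t$ are unknown forms of degree $K$ in $n$ variables, and we must find the $A_t$. For $K=1$ this is symmetric tensor decomposition, which Jennrich's algorithm solves when $d=3$ and the components are linearly independent \cite{Har70,LRA93}. For $K\ge2$, multiplying polynomials symmetrizes all $Kd$ indices of the tensor $\sum_tA_t^{\otimes d}$, and the low-rank structure is lost.

\paragraph{Earlier Algorithms} The case $K=2$ describes the moments of a mixture of centered Gaussians. In that setting Ge, Huang and Kakade \cite{GHK15} recovered about $\sqrt n$ smoothed quadratics from the sums of their squares and cubes. They first find the span of the components, use it to undo the symmetrization, and then decompose a tensor. Garg, Kayal and Saha \cite{GKS20} reached polynomially many generic components, for very large $d$, by studying the partial derivatives of $P$ restricted to a subspace.

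\paragraph{The Bafna--Hsieh--Kothari--Xu Theorem} The paper \cite{BHKX22} combines these two ideas and reaches $\widetilde O(n)$ components already for cubes of quadratics. Its proof bounds the singular values of several families of structured random matrices. Each is expanded into graph matrices, whose shapes are then treated case by case, with further families for $K>2$. The algorithm also merges many restrictions of $P$ using a hash family, and extracts roots of polynomials with a sum-of-squares program.

\paragraph{This Work} We keep the outline of that algorithm and replace its analysis. One property of the components, which we call \emph{regularity}, justifies span finding, desymmetrization, and recovery of the full components from a single restriction. We prove this property by one argument for all $K$ and $d$.

\subsection{Our results}

Fix $K\ge2$ and $d=3D$, let $n\ge n_0(K,d)$, and assume throughout that
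\begin{equation}\label{eq:m}
m\le n^{2Kd/(9K-6)}\big/(\log n)^{2d}.
\end{equation}
Constants in exponents, as in $n^{O(d)}$, depend only on $K$. The norm of a form is the Frobenius norm of its symmetric coefficient tensor. The \emph{error} of an output is the largest distance between an $A_t$ and its estimate, after the best reordering and, for even $d$, the best choice of signs. The algorithms are given $m,K,d$ and an accuracy $\tau\in(0,1)$. Inhomogeneous polynomials reduce to forms by adding a variable.

\begin{theorem}[Smoothed components]\label{thm:smooth}
Let $A_t=A_t^\circ+\rho G_t$, where the $A_t^\circ$ are arbitrary real forms of degree $K$ with coefficients at most $2^\beta$ in absolute value, the $G_t$ have independent $\mathcal N(0,1)$ coefficients, and $2^{-\beta}\le\rho\le1$. Given $P=\sum_{t\le m}A_t^d$ and $\beta\ge1$, an algorithm running in time $\poly(n^d,\beta,\log(1/\tau))$ achieves error at most $\tau$ with probability at least $0.99$.

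If instead the coefficients of the $A_t$ are independent $\beta$-bit rationals, none taking any value with probability above $n^{-Cd}$ for a suitable $C=C(K)$, the recovery is exact.
\end{theorem}

A bound on $\beta$ can be computed from $P$ and $\rho$ (Remark~\ref{rem:beta}). Call a form \emph{Gaussian} if its coefficients are independent centered real Gaussians, with standard deviations in $[1,K!]$ that are invariant under permuting the variables. This covers both standard normal coefficients and symmetric tensors with standard normal entries.

\begin{theorem}[Random components with noise]\label{thm:random}
Let $A_1,\dots,A_m$ be independent Gaussian forms of degree $K$. Let $E$ be any form of degree $Kd$, possibly depending on them. Given $\wh P=\sum_tA_t^d+E$, an algorithm running in time $\poly(n^d,\log(1/\tau))$ achieves, with probability at least $0.99$, error at most
\[
\min\big\{n^{O(d)}\|E\|,\ n^{O(1)}\|E\|^{1/d}\big\}+\tau .
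\]
\end{theorem}

These statements contain the two main theorems of \cite{BHKX22}. Up to logarithmic factors, the admissible values of $m$ are as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $K=2,\ d=3$ & $K=2,\ d=6$ & $K=2,\ d\ge9$ & $K\ge2,\ d\ge9$\\\hline
\cite{BHKX22} & $n$ & $n^2$ & $n^{2d/9}$ & $n^{2Kd/(15K-12)}$\\
Here & $n$ & $n^2$ & $n^{d/3}$ & $n^{2Kd/(9K-6)}$
\end{tabular}
\end{center}

\subsection{Discussion and comparison to prior works}

\paragraph{What Is Borrowed} Restricted partial derivatives come from \cite{GKS20}, and desymmetrization from \cite{GHK15}. From \cite{BHKX22} we take the order of the steps and the passage from random to smoothed inputs through a determinant. We also take their central observation: the only syzygies should be the trivial ones, and one should prove this by adding the Gram matrix of the trivial syzygies, which cancels a large term. We use no lemma from these papers.

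Our product formula is the identity of Beauzamy and D\'egot \cite{BD95}, which extends one of Reznick \cite{Rez93} and implies Bombieri's inequality \cite{BBEM90}. Leave-one-out arguments for tensor products are standard \cite{BCMV14,BCPV19}, as is Hensel lifting. Decoupling followed by repeated use of a matrix inequality goes back to \cite{HP93}, and is used for Gram matrices in \cite{Ver12}. The papers \cite{TW24,BLNH25} use it to simplify norm bounds for graph matrices. Inserting those bounds into \cite{BHKX22} would still leave the analysis of shapes, which our argument avoids.

\paragraph{Later Work} Chandra et al.\ \cite{CGKMS24} make the framework of \cite{GKS20} tolerate noise, assuming lower bounds on certain singular values. Taveira Blomenhofer \cite{Tav23} decomposes sums of squares and cubes jointly. Kaplan, Shpilka and Tal \cite{KST26} treat worst-case components when $d$ exceeds a polynomial in $m$. Bhaskara et al.\ \cite{BEGSSV} prove singular value bounds for smoothed tensor lifts, in the spirit of our Lemma~\ref{lem:L}. An early version of their paper claimed inverse polynomial noise tolerance for smoothed cubes of quadratics, but the corrected version withdraws that claim.

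\paragraph{Open Questions} We do not obtain inverse polynomial noise tolerance for smoothed inputs either. By Theorem~\ref{thm:det}, the main missing piece is regularity with a polynomial constant in that model.

\subsection{Brief overview of our techniques}

Three changes account for the shorter proof. We measure polynomials in the tensor norm, where the inner product of two products has an exact formula that already groups the terms usefully. We restrict $P$ to a \emph{complex} subspace, on which powers of Gaussian forms are isotropic up to constants. Finally, we decompose only one restriction and extend the solution by linear algebra.

\section{Technical Overview}

Take $K=2$, $d=3$ and $E=0$. Restrict $P$ to a subspace of dimension $\ell\approx\sqrt n$, and let $F_1,\dots,F_m$ be the restricted quadratics. They generate an ideal $I$. The restricted second derivatives of $P$ lie in the quartic part $I_4$, and they span it because the vectors of coefficients that appear in the chain rule are linearly independent.

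Suppose next that every low-degree relation $\sum_tF_tq_t=0$ follows from the relations $F_sF_t=F_tF_s$, and that this remains true when we adjoin one more quadratic $F_0$. Three things follow.
\begin{enumerate}
\item We can cancel $F_0$ modulo $I$. So a quadratic $f$ whose quartic multiples all lie in $I$ must itself lie in $I$, and $I_4$ determines the span of the $F_t$.
\item No cubic polynomial in the $F_t$ vanishes. So $\sum_tF_t^3$ determines $\sum_tF_t^{\otimes3}$, and Jennrich's algorithm finds the $F_t$.
\item No relation $\sum_tF_t^2h_t=0$ has $\deg h_t<2$. So the remaining coefficients of the $A_t$ are the unique solutions of two successive linear systems.
\end{enumerate}
To prove the supposition, we expand $\|\sum_tF_tq_t\|^2$ according to how many indices of $F_s$ are contracted with indices of $F_t$. The terms with $s=t$ are nonnegative, and their sum is large. The terms with no contraction are squares once $q$ is orthogonal to the trivial relations. All other terms come from block matrices with blocks $H_tH_s^*$, where $H_t$ is a flattening of $F_t$. One lemma bounds all such matrices.

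For general $d=3D$ the same argument applies to the $D$th powers of the restricted components.

\section{Preliminaries and Notation}

We write $\lesssim$ to hide factors depending only on $K$ and $d$. Inner products are conjugate-linear in the first argument. For matrices, $\|\cdot\|$ is the operator norm, and $\sigma_{\min}(X)=\min_{\|v\|=1}\|Xv\|$. Put
\[
k=KD,\qquad N=3k-2D,\qquad \ell=\lfloor n^{2/(3K-2)}\rfloor .
\]
Then \eqref{eq:m} gives
\begin{equation}\label{eq:params}
m\lesssim\ell^k/(\log n)^{2d},\qquad m\ell^{2D(K-1)}=o(n^{2D}),\qquad \ell^{K-1}=o(n).
\end{equation}

\paragraph{Forms} Let $R_j$ be the space of complex forms of degree $j$ in $y_1,\dots,y_\ell$, identified with symmetric tensors. Set $R_j=0$ for $j<0$. Multiplication is $pq=\Sym(p\otimes q)$, so $\|pq\|\le\|p\|\|q\|$. Monomials are orthogonal, with squared norms in $[1/j!,1]$. For $F\in R_k$, let $F_{[i]}$ be its flattening into an $\ell^{k-i}\times\ell^i$ matrix. The adjoint of multiplication by $F$ is the contraction $F^*q:=(F_{[0]}^*\otimes\Id)q$.

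\begin{fact}[Product formula \cite{BD95}]\label{fact:product}
For $F,G\in R_k$ and $p,q\in R_j$,
\[
\ip{Fp}{Gq}=\sum_{i=\max(0,k-j)}^k\gamma_i\,\big\langle p,\,(G_{[i]}F_{[i]}^*\otimes\Id)\,q\big\rangle,
\qquad \gamma_i=\binom ki\binom j{k-i}\Big/\binom{k+j}k .
\]
\end{fact}
\begin{proof}
The left side is the average of $\ip{F\otimes p}{\sigma(G\otimes q)}$ over permutations $\sigma$ of the $k+j$ indices. With probability $\gamma_i$, exactly $i$ indices of $G$ meet indices of $F$. The other indices of $G$ then meet $p$, and the other indices of $F$ meet $q$. As all four tensors are symmetric, this gives the $i$th term.
\end{proof}

If $F=G$ and $p=q$, every term is nonnegative. Keeping only $i=k$ gives Bombieri's inequality, valid in any degrees:
\begin{equation}\label{eq:bombieri}
\|Fp\|^2\ge2^{-(k+j)}\|F\|^2\|p\|^2 .
\end{equation}

\paragraph{Stable Linear Algebra} We use a condition parameter $\kappa\ge n^{Kd}$ and an error level $\eps\le2\kappa^{-C}$, where $C=C(K)$ is sufficiently large. An object is \emph{bounded} if its norm is at most $\kappa^{O(1)}$. All dimensions, and all constants depending on $K$ and $d$, are bounded. A map is \emph{stably injective} if $\sigma_{\min}\ge\kappa^{-O(1)}$. We write $\wh X\approx X$, and call $\wh X$ an \emph{estimate} of $X$, if $\|\wh X-X\|\le\kappa^{O(1)}\eps$. Subspaces are compared through their orthogonal projections.

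\begin{fact}[Perturbation bounds \cite{SS90}]\label{fact:perturb}
Let $X$ be bounded and $\wh X\approx X$.
\begin{enumerate}
\item If the nonzero singular values of $X$ are at least $\eta\ge\kappa^{-O(1)}$, then $\wh X$ has exactly $\operatorname{rank}X$ singular values above $\eta/2$. Discarding the others gives estimates of the image and kernel of $X$.
\item If $X$ is stably injective, $v$ is bounded and $\wh b\approx Xv$, then the least-squares solution of $\wh X\wh v=\wh b$ satisfies $\wh v\approx v$.
\item If $X=V\Lambda V^{-1}$ with $V,V^{-1}$ bounded and with eigenvalues at least $\kappa^{-O(1)}$ apart, then the unit eigenvectors of $\wh X$ estimate those of $X$, up to order and phase.
\end{enumerate}
\end{fact}

These computations can be done to accuracy $\eps_0$ in time polynomial in the dimension and $\log(\kappa/\eps_0)$; see \cite{PC99} for the eigenvalue problems. We include the usual proof of the next fact because we need it over $\C$.

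\begin{fact}[Jennrich's algorithm]\label{fact:jennrich}
Let $V=[c_1,\dots,c_m]\in\C^{m\times m}$ with $V,V^{-1}$ bounded. From an estimate of $T=\sum_tc_t^{\otimes3}$ one can compute, with probability $0.999$, estimates of the $c_t$ up to order and cube roots of unity.
\end{fact}
\begin{proof}
Draw $a,b$ uniformly from $\{1,\dots,1000m^2\}^m$. Contracting $T$ with $a$ gives $T_a=V\operatorname{diag}(a^\top c_t)V^\top$. Hence $T_aT_b^{-1}=V\operatorname{diag}(\lambda_t)V^{-1}$ with $\lambda_t=a^\top c_t/b^\top c_t$. For any fixed $v\ne0$ we have $\Pr[|a^\top v|<\|v\|_\infty/2]\le1/(1000m^2)$. Apply this to $b$ with $v=c_t$, and then to $a$ with $v=c_s/b^\top c_s-c_t/b^\top c_t$. With probability $0.999$, all $|b^\top c_t|$ and all $|\lambda_s-\lambda_t|$ for $s\ne t$ are at least $\kappa^{-O(1)}$. So we can estimate the matrix $U$ of unit eigenvectors $u_t$, where $c_t=\theta_tu_t$. The diagonal of $(U^{-1})^{\otimes3}T$ consists of the $\theta_t^3$, and $|\theta_t|\ge\kappa^{-O(1)}$. Take cube roots.
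\end{proof}

\paragraph{Moment Inequalities} Write $|\xi|_p=(\E|\xi|^p)^{1/p}$.

\begin{fact}[Gaussian polynomials]\label{fact:gauss}
Let $\xi\not\equiv0$ be a real polynomial of degree at most $\delta$ in independent Gaussians, with $\delta\ge1$.
\begin{enumerate}
\item If $\xi\ge0$ and $p\ge2$, then $|\xi|_p\le C_\delta\,p^{\delta/2}\,\E\xi$ (hypercontractivity \cite[Ch.~5]{Jan97}).
\item For $\eta>0$, $\Pr[|\xi|\le\eta|\xi|_2]\le C\delta\eta^{1/\delta}$, with $C$ absolute \cite{CW01}.
\end{enumerate}
\end{fact}

\begin{fact}[Matrix Rosenthal inequality {\cite[Thm.~A.1]{CGT12}}]\label{fact:rosenthal}
Let $Y_1,\dots,Y_m$ be independent positive semidefinite matrices of size at most $s$, where $s\ge2$, and let $p\ge2\log(2s)$. With $C$ absolute,
\[
\E\Big\|\sum_tY_t\Big\|^p\le C^p\Big(\Big\|\sum_t\E Y_t\Big\|^p+p^p\sum_t\E\|Y_t\|^p\Big).
\]
\end{fact}
The complex case follows by writing the matrices as real ones of twice the size. Suppose the $Y_t$ are only conditionally independent, their conditional means have a sum of norm at most $\mu$, and $m\le e^p$. Integrating the inequality gives
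\begin{equation}\label{eq:rosenthal}
\big|\,\|\textstyle\sum_tY_t\|\,\big|_p\lesssim|\mu|_p+p\max_t\big|\,\|Y_t\|\,\big|_p .
\end{equation}

\section{Decomposing Power-Sums}

This section treats a fixed input satisfying three explicit conditions. We first define them.

\paragraph{The Restriction} Let $\omega$ be a primitive $(2K+1)$th root of unity. Name $(2K+1)\ell\le n/2$ of the variables $x_{i,a}$, with $i\in[\ell]$ and $a\in\Z/(2K+1)$. Define $\iota:\C^\ell\to\C^n$ by $(\iota y)_{i,a}=\omega^ay_i$, with all other coordinates zero. Put
\[
B_t(y)=A_t(\iota y),\qquad F_t=B_t^D,\qquad I=(F_1,\dots,F_m),\qquad W=\operatorname{span}(F_1,\dots,F_m).
\]
Thus $P(\iota y)=\sum_tF_t^3$. We write $I_j=I\cap R_j$, so $I_k=W$.

Among the other variables choose disjoint blocks $z^{(1)},\dots,z^{(2D)}$, each of size $n'=\lfloor n/4D\rfloor$. Let $z$ be the vector supported on these blocks. For $S\subseteq[2D]$ put $Z_S=\bigotimes_{i\in S}\C^{n'}$. If $1\le|S|\le K$ and $y^\alpha$ has degree $K-|S|$, let $u_{t,S,\alpha}\in Z_S$ list the coefficients of the monomials $y^\alpha\prod_{i\in S}z^{(i)}_{j_i}$ in $A_t(\iota y+z)$. Let $L$ be the matrix with columns
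\begin{equation}\label{eq:L}
\bigotimes_{S\in\pi}u_{t,S,\alpha_S}\in Z_{[2D]} ,
\end{equation}
one for each $t\in[m]$, each partition $\pi$ of $[2D]$ into parts of size at most $K$, and each choice of the $\alpha_S$.

\begin{definition}[Regularity]
A tuple $q\in R_j^m$ is a \emph{trivial syzygy} of $F_1,\dots,F_m\in R_k$ if $q_s=\sum_tr_{st}F_t$ for some $r_{st}=-r_{ts}\in R_{j-k}$. Such a tuple has $\sum_tF_tq_t=0$. The family is \emph{$\kappa$-regular} if, for all $j\le2k$, every $q\in R_j^m$ is within distance $\kappa\|\sum_tF_tq_t\|$ of a trivial syzygy.
\end{definition}

The analysis uses one extra form $A_0$, which is not part of the input. Define $B_0$ and $F_0$ from it as above.

\begin{definition}\label{def:cond}
The real forms $A_0,\dots,A_m$ are \emph{$\kappa$-conditioned} if
\begin{enumerate}
\item[(a)] $\|A_t\|^d\le\kappa$ and $\max_i|B_t(e_i)|^d\ge1/\kappa$ for all $t$;
\item[(b)] $\sigma_{\min}(L)\ge1/\kappa$;
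\item[(c)] both $(F_1,\dots,F_m)$ and $(F_0,\dots,F_m)$ are $\kappa$-regular.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:det}
There is $C=C(K)$ such that the following holds. Suppose $A_0,\dots,A_m$ are $\kappa$-conditioned and $\|E\|\le\kappa^{-C}$. Given $\wh P=\sum_{t=1}^mA_t^d+E$, Algorithm~\ref{alg} achieves error at most $\kappa^C\|E\|+\tau$ with probability $0.999$, in time $\poly(n^d,\log\kappa,\log(1/\tau))$.
\end{theorem}

Let $M:Z_{[2D]}\to R_N$ have as its columns the coefficients of the monomials $\prod_{i\le2D}z^{(i)}_{j_i}$ in $P(\iota y+z)$. These are restricted partial derivatives of $P$. Let $\Phi$ send $f\in R_k$ to the tuple of projections of the $y^\alpha f$ onto $I_N^\perp$, where $|\alpha|=N-k$.

\begin{mdframed}
\begin{algorithm}[Power-sum decomposition]\label{alg}\mbox{}
\begin{description}
\item[Input:] $\wh P$ and the parameters $m,K,d,\kappa,\tau$.
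\item[Output:] Estimates of $A_1,\dots,A_m$.
\item[Operation:]\mbox{}
\begin{enumerate}
\item \textbf{Find the ideal.} Form $\wh M$ from $\wh P$. Let $\wh I_N$ be spanned by its left singular vectors with singular value above $\kappa^{-3}/2$.
\item \textbf{Find the span.} Form $\wh\Phi$ from $\wh I_N$. Let $\wh w_1,\dots,\wh w_m$ be its $m$ lowest right singular vectors.
\item \textbf{Desymmetrize.} Solve $\sum_{a,b,c}\wh T_{abc}\wh w_a\wh w_b\wh w_c=\wh P(\iota y)$ by least squares over symmetric tensors $\wh T$.
\item \textbf{Decompose.} Apply Fact~\ref{fact:jennrich} to $\wh T$, obtaining vectors $\wh c_t$. Put $\wh F_t=\sum_a(\wh c_t)_a\wh w_a$.
\item \textbf{Lift.} Use Lemma~\ref{lem:lift} to extract a $D$th root $\wh B_t$ of each $\wh F_t$, and again to extend these roots to forms $\wh A_t$. Multiply each $\wh A_t$ by the $d$th root of unity that minimizes its imaginary part, and output the real part.
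\end{enumerate}
\end{description}
\end{algorithm}
\end{mdframed}

The first four lemmas below assume that the forms are $\kappa$-conditioned.

\begin{lemma}[Partial derivatives]\label{lem:ideal}
The image of $M$ is $I_N$, and its nonzero singular values are at least $\kappa^{-3}$.
\end{lemma}

\begin{lemma}[Span finding]\label{lem:span}
The kernel of $\Phi$ is $W$, and its nonzero singular values are at least $\kappa^{-O(1)}$.
\end{lemma}

\begin{lemma}[Desymmetrization]\label{lem:desym}
Every symmetric tensor $c\in(\C^m)^{\otimes3}$ satisfies $\|c\|_\infty\le\kappa^3\|\sum_{s,t,u}c_{stu}F_sF_tF_u\|$.
\end{lemma}

\begin{lemma}[The linearized equation]\label{lem:jac}
For $j<K$, the map $h\mapsto\sum_tB_t^{d-1}h_t$ is stably injective on $R_j^m$.
\end{lemma}

\begin{lemma}[Lifting]\label{lem:lift}
Let $1\le r\le d$, and let $G_t(y,x)$ be at most $m$ forms of degree $K$ in two groups of at most $n$ variables, with $\|G_t\|^r$ bounded. Put $G_{t,0}=G_t(y,0)$. Suppose that $h\mapsto\sum_tG_{t,0}^{r-1}h_t$ is stably injective on tuples of forms in $y$ of each degree below $K$. Then estimates of $\sum_tG_t^r$ and of the $G_{t,0}$ yield estimates of the $G_t$, in $K$ rounds of least squares.
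\end{lemma}

\paragraph{Putting things together}
\begin{proof}[Proof of Theorem~\ref{thm:det}]
Work to accuracy $\eps_0=\tau\kappa^{-C}$ and put $\eps=\|E\|+\eps_0$. There are $O(K)$ stages, each losing a factor $\kappa^{O(1)}$, so a large enough $C$ makes Fact~\ref{fact:perturb} applicable throughout.

\emph{Steps 1 and 2.} Since $\wh M\approx M$, Lemma~\ref{lem:ideal} gives $\wh I_N\approx I_N$, and hence $\wh\Phi\approx\Phi$. Regularity with $j=0$ says that $v\mapsto\sum_tv_tF_t$ is stably injective, so $\dim W=m$. By Lemma~\ref{lem:span}, the projections $w_a$ of the $\wh w_a$ onto $W$ satisfy $w_a\approx\wh w_a$. In particular they form a nearly orthonormal basis of $W$.

\emph{Steps 3 and 4.} Write $F_t=\sum_a(c_t)_aw_a$. The matrix $[c_1,\dots,c_m]$ and its inverse are bounded. By Lemma~\ref{lem:desym} and this change of basis, the map $S\mapsto\sum S_{abc}w_aw_bw_c$ is stably injective on symmetric tensors. It sends $T=\sum_tc_t^{\otimes3}$ to $P(\iota y)$. Hence $\wh T\approx T$. After reordering, Fact~\ref{fact:jennrich} gives $\wh F_t\approx\xi_tF_t$ with $\xi_t^3=1$.

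\emph{Step 5.} For each $t$ choose $i$ maximizing $|\wh F_t(e_i)|$. By (a), $|B_t(e_i)|^D\ge1/(2\kappa)$. So any $D$th root of $\wh F_t(e_i)$ estimates $\zeta_tB_t(e_i)$ for some $\zeta_t$ with $\zeta_t^D=\xi_t$. Apply Lemma~\ref{lem:lift} to the single form $\zeta_tB_t$, with $r=D$ and with $y_i$ alone as the first group of variables. The map in its hypothesis is multiplication by $(\zeta_tB_t(e_i)y_i^K)^{D-1}$, which is stably injective. We obtain $\wh B_t\approx\zeta_tB_t$.

Now apply Lemma~\ref{lem:lift} to $G_t=\zeta_tA_t(\iota y+x)$ with $r=d$. Here $\sum_tG_t^d=P(\iota y+x)$ because $\zeta_t^d=1$, and Lemma~\ref{lem:jac} supplies the hypothesis. Setting $y=0$ gives $\wh A_t\approx\zeta_tA_t$. Finally, $A_t$ is real and $\|A_t\|\ge\kappa^{-O(1)}$ by (a). So the last operation returns an estimate of $\sigma A_t$ for a real $d$th root of unity $\sigma$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ideal}: Partial derivatives}

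Extracting the terms of $\sum_tA_t(\iota y+z)^d$ that are linear in each block gives $M=\Psi L^\top$. The column of $\Psi$ matching \eqref{eq:L} is
\[
\frac{d!}{(d-|\pi|)!}\,B_t^{d-|\pi|}\prod_{S\in\pi}y^{\alpha_S}.
\]
It lies in $I_N$ because $d-|\pi|\ge D$. The partition into singletons gives a positive integer multiple of $F_ty^\alpha$ for every $t$ and every $|\alpha|=2D(K-1)=N-k$.

Let $p\in I_N$. By regularity, $p=\sum_tF_tq_t$ with $\|q\|\le\kappa\|p\|$. Expanding $q$ in monomials gives $p=\Psi w$ with $\|w\|\le\kappa^2\|p\|$. By (b), $w=L^\top v$ with $\|v\|\le\kappa\|w\|$. Thus $p=Mv$ with $\|v\|\le\kappa^3\|p\|$. \qed

\subsection{Proofs of Lemmas~\ref{lem:span} and~\ref{lem:jac}: Cancellation}

In a $\kappa$-regular family, let $I^{(t)}$ be the ideal generated by all members except $F_t$. For every form $h$ of degree at most $2k$,
\begin{equation}\label{eq:cancel}
\dist(h,I^{(t)})\le\kappa\,\dist(F_th,I^{(t)}).
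\end{equation}
Indeed, choose $q$ with $q_t=h$ such that $\|\sum_sF_sq_s\|=\dist(F_th,I^{(t)})$. Regularity gives a nearby trivial syzygy, and its $t$th entry lies in $I^{(t)}$.

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Clearly $\Phi(W)=0$. Let $f\in R_k$. Since $N-k\le2k$, every monomial $y^\gamma$ of degree $2k$ is a multiple of one of degree $N-k$. Hence $\dist(y^\gamma f,I)\le\|\Phi f\|$. Expanding $F_0^2$ in monomials gives $\dist(F_0^2f,I)\le\kappa^{O(1)}\|\Phi f\|$. Apply \eqref{eq:cancel} twice to the family $(F_0,\dots,F_m)$ with $t=0$. This gives $\dist(f,W)\le\kappa^{O(1)}\|\Phi f\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jac}]
Put $g_t=B_t^{D-1}h_t$ and $\eta=\|\sum_tB_t^{d-1}h_t\|=\|\sum_tF_t^2g_t\|$. Then $\dist(F_t^2g_t,I^{(t)})\le\eta$, and two applications of \eqref{eq:cancel} give $\dist(g_t,I^{(t)})\le\kappa^2\eta$. As $\deg g_t<k$, this says $\|g_t\|\le\kappa^2\eta$. By \eqref{eq:bombieri} and (a), $\|g_t\|\gtrsim\max_i|B_t(e_i)|^{D-1}\|h_t\|\ge\|h_t\|/\kappa$.
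\end{proof}

\subsection{Proof of Lemma~\ref{lem:desym}: Desymmetrization}

Let $\eta=\|\sum c_{stu}F_sF_tF_u\|$. We use regularity in degrees $2k$, $k$ and $0$. First, there are $r_{st}=-r_{ts}\in R_k$ such that, for every $s$,
\[
\Big\|\sum_tF_t\Big(\sum_uc_{stu}F_u-r_{st}\Big)\Big\|\le\kappa\eta .
\]
Second, there are scalars $h_{stu}=-h_{sut}$ such that, for all $s$ and $t$,
\[
\Big\|\sum_u(c_{stu}-h_{stu})F_u-r_{st}\Big\|\le\kappa^2\eta .
\]
Adding the expressions for $(s,t)$ and $(t,s)$ cancels $r$. Regularity in degree $0$ then gives $|2c_{stu}-h_{stu}-h_{tsu}|\le2\kappa^3\eta$. Averaging over the six orders of $s,t,u$ cancels $h$ and leaves $|c_{stu}|\le\kappa^3\eta$. \qed

\subsection{Proof of Lemma~\ref{lem:lift}: Lifting}

Let $G_{t,j}$ be the part of $G_t$ of degree $j$ in $x$. For $1\le j\le K$, the part of degree $j$ in $x$ of
\[
\sum_tG_t^r-\sum_t(G_{t,0}+\dots+G_{t,j-1})^r
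\qquad\text{equals}\qquad r\sum_tG_{t,0}^{r-1}G_{t,j}.
\]
Suppose we have estimates of the parts of degree below $j$. We can then estimate the left side, since the $r$th power map has bounded Lipschitz constant on the ball of radius $\max_t\|G_t\|+1$. For each monomial in $x$, the right side is a stably injective linear function of that monomial's coefficients in the $G_{t,j}$. Least squares therefore estimates the $G_{t,j}$. \qed

\section{Singular Value Lower Bounds for Random Components}

\begin{theorem}\label{thm:cond}
Independent Gaussian forms $A_0,\dots,A_m$ are $n^{2Kd}$-conditioned with probability $1-o(1)$.
\end{theorem}

Condition (b) is the first lemma below. The other three lemmas give condition (c).

\begin{lemma}[Leave-one-out]\label{lem:L}
With probability $1-o(1)$, $\sigma_{\min}(L)\ge n^{-7D}$.
\end{lemma}

For $F_0,\dots,F_m\in R_k$ and $1\le i\le k$, let $X_i$ be the block matrix whose $(s,t)$ block is $(F_t)_{[i]}(F_s)_{[i]}^*$ for $s\ne t$, and zero for $s=t$.

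\begin{lemma}[A criterion for regularity]\label{lem:criterion}
If $j\le2k$ and $q\in R_j^{m+1}$ is orthogonal to all trivial syzygies, then
\[
\Big\|\sum_tF_tq_t\Big\|^2\ge\Big(2^{-3k}\min_t\|F_t\|^2-\max_{1\le i\le k}\|X_i\|\Big)\|q\|^2 .
\]
\end{lemma}

\begin{lemma}[Isotropy]\label{lem:iso}
If $A_t$ is Gaussian, then $\E|\ip{F_t}{Z}|^2\lesssim\|Z\|^2$ for every tensor $Z$ of order $k$.
\end{lemma}

\begin{lemma}[The off-diagonal blocks]\label{lem:norm}
Let $H_1,\dots,H_m$ be independent random complex $a\times b$ matrices, where $\nu=ab\ge\max(m,2)$. Suppose their entries are polynomials of degree at most $D$ in Gaussians, and $\E|\ip{H_t}{Z}|^2\le\|Z\|_F^2$ for all $Z$. Let $X$ have blocks $H_tH_s^*$ for $s\ne t$, and zero diagonal blocks. Then
\[
\E\|X\|\lesssim(\log\nu)^{D+1}\,\nu\sqrt{m/\nu+1/b}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
The coefficients of $B_t$ are independent Gaussians of variance at least $1$. So, outside an event of probability $e^{-\Omega(\ell)}$, we have $\|A_t\|\le n^K$, $\max_i|B_t(e_i)|\ge1$ and $\|B_t\|^2\gtrsim\ell^K$ for all $t$. This gives (a). By \eqref{eq:bombieri} it also gives $\|F_t\|^2\gtrsim\ell^k$. Lemma~\ref{lem:L} gives (b).

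By Lemma~\ref{lem:iso}, a constant multiple of the flattenings $(F_t)_{[i]}$ satisfies the hypothesis of Lemma~\ref{lem:norm}, with $\nu=\ell^k$ and $b=\ell^i\ge\ell$. By \eqref{eq:params},
\[
\E\|X_i\|\lesssim\ell^k(\log n)^{D+1}\big((\log n)^{-3D}+\ell^{-1/2}\big)=o(\ell^k).
\]
Markov's inequality and Lemma~\ref{lem:criterion} show that $(F_0,\dots,F_m)$ is $1$-regular with probability $1-o(1)$. Deleting $F_0$ replaces each $X_i$ by a submatrix, so the same holds for $(F_1,\dots,F_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Run Algorithm~\ref{alg} with $\kappa=n^{2Kd}$, stopping it if it fails or exceeds its time bound. Replace by zero any output that is missing or has norm above $2n^K$. Assume the event of Theorem~\ref{thm:cond}, including $\|A_t\|\le n^K$. The error is then always at most $3n^K$. If $\|E\|\le\kappa^{-C}$, it is at most $\kappa^C\|E\|+\tau$ by Theorem~\ref{thm:det}. In both cases it is at most $\min\{n^{O(d)}\|E\|,3n^K\}+\tau$. Now use $\min\{u,v\}\le u^{1/d}v^{1-1/d}$.
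\end{proof}

\subsection{Proof of Lemma~\ref{lem:L}: Leave-one-out}

Each entry of each $u_{t,S,\alpha}$ is a nonempty sum of coefficients of $A_t$, multiplied by roots of unity. Different entries use disjoint sets of coefficients, so they are independent. By \eqref{eq:params}, the number of columns of $L$ is $\lesssim m\ell^{2D(K-1)}=o(n^{2D})$.

Fix a column $v=v_1\otimes\dots\otimes v_r$ as in \eqref{eq:L}, with index $t$. Any other column with index $t$ has a factor $u_{t,S,\alpha}$ that is not one of $v_1,\dots,v_r$. Let $U$ be the span of all columns with index different from $t$, together with the spaces $u_{t,S,\alpha}\otimes Z_{[2D]\setminus S}$ for all such factors. Then $U$ contains every column other than $v$, and $U$ is independent of $v_1,\dots,v_r$. Moreover,
\[
\dim U\lesssim m\ell^{2D(K-1)}+\ell^{K-1}n^{2D-1}=o(n^{2D}),
\]
so $U$ is a proper subspace. Condition on $U$ and choose a unit tensor $\phi\perp U$. Some entry $\ip{\phi}{e_{j_1}\otimes\dots\otimes e_{j_r}}$ has modulus at least $n^{-D}$.

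A real Gaussian $g$ of variance at least $1$ has density at most $1/\sqrt{2\pi}$, so $\E|g+c|^{-1/2}\le3$ for every $c\in\C$. Integrating over one coefficient of $A_t$ that occurs in entry $j_1$ of $v_1$ gives
\[
\E|\ip{\phi}{v}|^{-1/2}\le3\,\E|\ip{\phi}{e_{j_1}\otimes v_2\otimes\dots\otimes v_r}|^{-1/2}.
\]
Repeating this for the other factors gives $\E|\ip\phi v|^{-1/2}\le9^Dn^{D/2}$. By Markov's inequality, $v$ is within $n^{-6D}$ of the span of the other columns with probability at most $9^Dn^{-5D/2}$. There are at most $n^{2D}$ columns, so with probability $1-o(1)$ this happens for none of them. In that case $\|Lw\|\ge n^{-6D}\|w\|_\infty\ge n^{-7D}\|w\|$ for all $w$. \qed

\subsection{Proof of Lemma~\ref{lem:criterion}: A criterion for regularity}

Expand $\sum_{s,t}\ip{F_sq_s}{F_tq_t}$ by Fact~\ref{fact:product}, and sort the terms into three groups.

\emph{Terms with $i=0$.} These occur only when $j\ge k$, and they equal $\gamma_0\ip{F_t^*q_s}{F_s^*q_t}$. For $s\ne t$ and $h\in R_{j-k}$, the tuple with $F_th$ in position $s$ and $-F_sh$ in position $t$ is a trivial syzygy. These tuples span all trivial syzygies, so orthogonality to the latter means exactly that
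\begin{equation}\label{eq:orth}
F_t^*q_s=F_s^*q_t\qquad\text{for all }s,t.
\end{equation}
Hence each term in this group is nonnegative.

\emph{Terms with $i\ge1$ and $s=t$.} Each is nonnegative, and those with $i=k$ sum to $\gamma_k\sum_t\|F_t\|^2\|q_t\|^2$. Here $\gamma_k\ge2^{-3k}$.

\emph{Terms with $i\ge1$ and $s\ne t$.} For each $i$ these sum to $\gamma_i\ip{q}{(X_i\otimes\Id)q}$. Since $\sum_i\gamma_i=1$, their total is at least $-\max_i\|X_i\|\,\|q\|^2$. \qed

\subsection{Proof of Lemma~\ref{lem:iso}: Isotropy}

Permuting the variables by $x_{i,a}\mapsto x_{i,a+1}$ preserves the law of $A_t$ and multiplies $B_t$ by $\omega^K$. So each coefficient $b$ of $B_t$ satisfies $\E b^2=\omega^{2K}\E b^2$, which forces $\E b^2=0$. The coefficients are therefore independent, rotationally invariant complex Gaussians of variance $\lesssim1$. It follows that distinct monomials of degree $D$ in these coefficients are orthogonal in $L^2$, and each has second moment $\lesssim1$.

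Now $\ip{F_t}{Z}=\ip{B_t^{\otimes D}}{\Sym Z}$. Its conjugate is a linear combination of these monomials. Each entry of $\Sym Z$ contributes to one monomial, with weight of modulus at most $1$, and each monomial receives $\lesssim1$ entries. Hence $\E|\ip{F_t}Z|^2\lesssim\|\Sym Z\|^2\le\|Z\|^2$. \qed

\subsection{Proof of Lemma~\ref{lem:norm}: The off-diagonal blocks}

Let $H$ be any one of the $H_t$. For fixed $a\times b$ matrices $G_t$ and vectors $v_t\in\C^a$,
\begin{equation}\label{eq:second}
\E\Big\|\sum_tG_tH^*v_t\Big\|^2\le\Big\|\sum_tv_t\otimes G_t\Big\|^2 ,
\end{equation}
where the right side is the squared Euclidean norm of a tensor. Indeed, coordinate $c$ of the vector on the left is $\ip{H}{\sum_tv_tG_t[c,\cdot]}$, and we apply the hypothesis to each coordinate.

The hypothesis gives $\E\|H_t\|_F^2\le\nu$. By \eqref{eq:second}, it also gives $\E\|H_sH_t^*\|_F^2\le a\nu=\nu^2/b$ for $s\ne t$. Put $p=6\log\nu$. By Fact~\ref{fact:gauss},
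\[
\big|\,\|H_t\|_F^2\,\big|_p\lesssim p^D\nu,\qquad\big|\,\|H_sH_t^*\|_F^2\,\big|_p\lesssim p^{2D}\nu^2/b .
\]

For $S\subseteq[m]$, let $X^S$ keep only the blocks of $X$ with $s\in S$ and $t\notin S$. The average of $X^S$ over all $S$ is $X/4$, so it suffices to bound $\E\|X^S\|$ for a fixed $S$. Let $Z_s=[H_tH_s^*]_{t\notin S}$ be the block row of $X^S$ indexed by $s\in S$. We apply \eqref{eq:rosenthal} three times, to matrices of size at most $\nu^2$.

\emph{The Gram matrix.} Let $\Gamma=\|\sum_t\operatorname{vec}(H_t)\operatorname{vec}(H_t)^*\|$. Each summand has mean $\preceq\Id$ and norm $\|H_t\|_F^2$. So
\[
|\Gamma|_p\lesssim m+p^{D+1}\nu\lesssim p^{D+1}\nu .
\]

\emph{One block row.} Given $H_s$, the matrix $Z_sZ_s^*=\sum_{t\notin S}H_tH_s^*H_sH_t^*$ is a sum of independent terms. By \eqref{eq:second}, each has conditional mean $\preceq\|H_s\|_F^2\,\Id$. Each has norm at most $\|H_sH_t^*\|_F^2$. So
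\[
\big|\,\|Z_s\|^2\,\big|_p\lesssim p^Dm\nu+p^{2D+1}\nu^2/b .
\]

\emph{All block rows.} Given $(H_t)_{t\notin S}$, the matrix $(X^S)^*X^S=\sum_{s\in S}Z_s^*Z_s$ is a sum of independent terms. For $v=(v_t)_{t\notin S}$, \eqref{eq:second} bounds the conditional mean of $\|Z_sv\|^2$ by $\|\sum_tv_t\otimes H_t\|^2\le\Gamma\|v\|^2$. So
\[
\big|\,\|X^S\|^2\,\big|_p\lesssim m|\Gamma|_p+p\max_s\big|\,\|Z_s\|^2\,\big|_p\lesssim p^{2D+2}\big(m\nu+\nu^2/b\big).
\]
Taking square roots proves the lemma. \qed

\appendix
\section{Analysis for Generic and Smoothed Components}

Let $A$ denote the vector of all real coefficients of $A_0,\dots,A_m$.

\begin{lemma}\label{lem:generic}
There is a nonzero integer polynomial $\Delta$, of degree $\delta\le n^{O(d)}$, with the following property. If $\beta\ge1$, $\|A\|_\infty\le2^\beta$ and $|\Delta(A)|\ge2^{-\beta}$, then the forms are $\kappa$-conditioned with $\kappa=2^{\beta n^{O(d)}}$.
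\end{lemma}
\begin{proof}
Consider the matrix $L$, the $1\times1$ matrices $B_t(e_1)$, and the matrices in monomial bases of the maps
\[
q\longmapsto\Big(\sum_tF_tq_t,\ (F_t^*q_s-F_s^*q_t)_{s<t}\Big),
\]
for both families in (c) and all degrees $j\le2k$. The second component is absent when $j<k$. By \eqref{eq:orth}, these maps are injective for a regular family. Conversely, if they all have $\sigma_{\min}\ge1/\kappa$ in the tensor norm, the family is $\kappa$-regular. So it suffices to bound $\sigma_{\min}$ from below for every matrix in the list.

After clearing a denominator that depends only on $K$ and $d$, all entries are polynomials in $A$ of degree at most $d$ over $\Z[\omega]$. Each matrix has full column rank at some real point, by Theorem~\ref{thm:cond} (and trivially for $B_t(e_1)$). So each has a maximal minor that is a nonzero polynomial. Let $\Delta$ be the product of these minors and all their Galois conjugates. It is a nonzero integer polynomial of degree $n^{O(d)}$.

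At the given point, each of the $n^{O(d)}$ factors has modulus at most $2^{\beta n^{O(d)}}$. Hence each chosen minor has modulus at least $2^{-\beta n^{O(d)}}$. An $r\times r$ minor of a matrix $X$ with $r$ columns is at most $\sigma_{\min}(X)\|X\|^{r-1}$ in modulus. Therefore $\sigma_{\min}(X)\ge2^{-\beta n^{O(d)}}$ for every $X$ in the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
In the Gaussian model, take $A_0=\rho G_0$ with $G_0$ an independent copy of $G_1$. As a polynomial in the coefficients of the $G_t$, $\Delta(A)$ has a top-degree monomial whose coefficient is $\rho^\delta$ times a nonzero integer. The corresponding Hermite coefficient shows that $|\Delta(A)|_2\ge\rho^\delta$. By Fact~\ref{fact:gauss}, $|\Delta(A)|\ge(\rho/(1000C\delta))^\delta$ with probability $0.999$. Also $\|A\|_\infty\le2^\beta+n$ with probability $1-o(1)$.

In the discrete model, give $A_0$ independent integer coefficients, uniform between $1$ and $\lceil n^{Cd}\rceil$. By the Schwartz--Zippel lemma, $\Delta(A)\ne0$ with probability at least $1-\delta n^{-Cd}\ge0.999$. Clearing denominators then gives $|\Delta(A)|\ge2^{-\beta n^{O(d)}}$.

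In both models, Lemma~\ref{lem:generic} gives $\log\kappa=\beta n^{O(d)}$. Theorem~\ref{thm:det} with $E=0$ now gives error $\tau$ in the stated time, and it reads only polynomially many bits of each coefficient of $P$. In the discrete model, take $\tau=2^{-2\beta-2}/K!$ and round each output coefficient to the nearest $\beta$-bit rational by continued fractions.
\end{proof}

\begin{remark}\label{rem:beta}
In the Gaussian model the size of the $A_t^\circ$ need not be known. By polarization, there are an index $t$ and a real unit vector $v$ with $|A_t^\circ(v)|\gtrsim n^{-K/2}\max_s\|A_s^\circ\|$. The value $P(v)$ is a polynomial of degree $d$ in the independent Gaussians $G_s(v)$. Its Hermite coefficient of degree $d-1$ in $G_t(v)$ has modulus $\gtrsim\rho^{d-1}|A_t^\circ(v)|$. By Fact~\ref{fact:gauss}, with probability $0.999$,
\[
\max_s\|A_s^\circ\|\lesssim n^{K/2}\rho^{1-d}\|P\| .
\]
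So the running time is polynomial in the size of the input, $\log(1/\rho)$ and $\log(1/\tau)$. The restriction $\rho\le1$ can be removed by rescaling $P$.
\end{remark}

\end{document}
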